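# A short proof of the Benjamini–Schramm continuity of root moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csikvári and Frenkel proved that the harmonic moments of the roots of a multiplicative graph polynomial of exponential type converge along Benjamini–Schramm convergent graph sequences. We give a shorter proof of the full theorem. The Laurent coefficients of $f(G-X,x)/f(G,x)$ satisfy a linear recurrence, which shows that the $j$-th coefficient depends only on the $j$-neighbourhood of $X$. It follows that the $k$-th moment of the roots is the average of a function of the $k$-ball. No subgraph counting or cluster expansion is needed. The identity behind the recurrence also gives a short proof of their bound on the roots, with the constant $7.04$ replaced by the optimal constant $3+2\sqrt2$.

## 1. The theorem

Graphs are finite and simple. A *graph polynomial* assigns to each graph $G=(V,E)$ a polynomial $f(G,x)\in\mathbb C[x]$. For $S\subseteq V$ we write $f(S,x)=f(G[S],x)$ and $G-S=G[V\setminus S]$. We call $f$

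- *monic* if $f(G,x)$ is monic of degree $|V|$;
- *multiplicative* if $f(G_1\uplus G_2,x)=f(G_1,x)f(G_2,x)$ for disjoint unions;
- *of exponential type* if $f(\emptyset,x)=1$ and
$$f(G,x+y)=\sum_{S\subseteq V}f(S,y)\,f(G-S,x).\tag{1}$$

Examples include the chromatic polynomial, the Tutte polynomial $Z_G(x,v_0)$ for fixed $v_0$, and the Laplacian characteristic polynomial.

Let $B_k(X)$ be the set of vertices at distance at most $k$ from $X\subseteq V$. The *$k$-ball* of a vertex $v$ is the graph $G[B_k(v)]$ rooted at $v$. A sequence $(G_n)$ of nonempty graphs with uniformly bounded degrees is *Benjamini–Schramm convergent* if, for every $k$, the isomorphism type of the $k$-ball of a uniformly random vertex converges in distribution.

Let $\mu_G$ be the uniform probability measure on the roots of $f(G,x)$, counted with multiplicity.

**Theorem 1** (Csikvári–Frenkel [6, Theorem 1.10]). *Let $f$ be an isomorphism-invariant, monic, multiplicative graph polynomial of exponential type, and let $(G_n)$ be Benjamini–Schramm convergent. Let $K\subset\mathbb C$ be a compact set with connected complement that contains all roots of all $f(G_n,x)$.*

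*(a) If $g:K\to\mathbb R$ is continuous, and harmonic on the interior of $K$, then $\int_K g\,d\mu_{G_n}$ converges.*

*Moreover, let $\Omega\subseteq\mathbb R^d$ be open. Let $g:K\times\Omega\to\mathbb R$ be continuous, harmonic on the interior of $K$ for each fixed $\xi\in\Omega$, and harmonic on $\Omega$ for each fixed $z\in K$. Then $\int_K g(z,\xi)\,d\mu_{G_n}(z)$ converges locally uniformly on $\Omega$ to a harmonic function.*

*(b) The functions $\log|f(G_n,\xi)|/|V(G_n)|$ converge locally uniformly on $\mathbb C\setminus K$ to a harmonic function.*

The statement in [6] also assumes that $f$ has bounded roots. That assumption only ensures that a set $K$ exists, so we omit it.

### Known proofs

Borgs, Chayes, Kahn and Lovász [4] proved the convergence in (b) for the chromatic polynomial at large positive integers. Abért and Hubai [2] proved the theorem for the chromatic polynomial, in a slightly different form. They computed the power sums of the roots in terms of homomorphism numbers.

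The simplest general proof I know of is that of [6]. It has the following steps.

1. A structure theorem expresses $f$ as a sum over set partitions.
2. The coefficients of $f$ are rewritten as linear combinations of subgraph counts.
3. Such linear combinations form a ring.
4. By Newton's identities, the power sums of the roots lie in this ring.
5. An additivity lemma eliminates the disconnected subgraphs.
6. Convergence of ball statistics is translated into convergence of connected subgraph densities.
7. A classical approximation theorem passes from polynomial to harmonic test functions.

This argument is reused for denser graphs in [7, 8]. Patel and Regts [10] give a version of steps 3–5 with induced subgraph counts.

A second route is the cluster expansion, used in [4, 11]. In the present generality it needs step 1 together with Mayer's formula for the logarithm of a polymer partition function. For the special case of the matching polynomial there is also a direct proof [1].

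### What is new

We replace steps 1–6 by two short lemmas, proved directly from the definitions. They give the following statement, from which convergence of the moments is immediate.

**Proposition 2.** *Let $f$ be as in Theorem 1, and let $p_k(G)$ be the sum of the $k$-th powers of the roots of $f(G,x)$. For every $k\ge0$,*
$$p_k(G)=\sum_{v\in V}\varphi_k(G,v),$$
*where $\varphi_k(G,v)$ depends only on the isomorphism type of the $k$-ball of $v$.*

Step 7 is kept from [2, 6]. It uses the only result that we quote beyond textbook analysis. This result does not concern graphs, and [6] quotes it for the same purpose.

**Walsh's theorem** ([14]; see also [5, Lemma 3]). *Let $K\subset\mathbb C$ be compact with connected complement. Every continuous $g:K\to\mathbb R$ that is harmonic on the interior of $K$ is a uniform limit on $K$ of real parts of complex polynomials.*

The ingredients of our proof have precedents. The identities in Lemma 3 are standard for polynomials of binomial type; compare Scott and Sokal [13]. Recurrence (5) is the coefficient form of the Kirkwood–Salsburg equation of Gruber and Kunz [9] (see also [3]), who solve that equation by a contraction argument. Locality of the coefficients of ratios of partition functions is known through the cluster expansion; see Regts [12].

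The observation made here is that the Kirkwood–Salsburg equation, read one coefficient at a time, is a terminating local recursion, and that this suffices for Theorem 1. I know of no earlier proof of the theorem along these lines.

Section 2 contains the whole proof. Section 3 treats the root bound of [6] and is not needed for Theorem 1.

## 2. The proof

Put $b(G)=f'(G,0)$, and write $b(S)=b(G[S])$ for $S\subseteq V$. Note that $b(\emptyset)=0$.

**Lemma 3.** *Let $f$ be of exponential type. For every graph $G$ and every vertex $v$,*
$$f'(G,x)=\sum_{S\subseteq V}b(S)\,f(G-S,x),\tag{2}$$
$$f(G,x)=x\sum_{S\ni v}b(S)\,f(G-S,x).\tag{3}$$

*Proof.* For (2), differentiate (1) with respect to $y$ at $y=0$.

For (3), let $m\ge2$. Iterating (1) gives $f(G,x)=\sum\prod_{i=1}^m f(S_i,x/m)$, summed over ordered partitions $(S_1,\dots,S_m)$ of $V$ into possibly empty sets. The vertex $v$ lies in exactly one part, and by symmetry the $m$ possibilities contribute equally. Take $v\in S_1=S$ and sum over the other parts using (1). This gives
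$$f(G,x)=\sum_{S\ni v}m\,f(S,x/m)\,f(G-S,\,x-x/m).$$
At $x=0$ the right side is $m$ times a number independent of $m$, so $f(G,0)=0$. This holds for every nonempty graph. Hence $m f(S,x/m)\to x\,b(S)$ as $m\to\infty$, and (3) follows. ∎

For the rest of this section, $f$ is as in Theorem 1. By (3), $x$ divides $f(G,x)$ for every nonempty $G$. So $f(K_1,x)=x$ by monicity, and $x^2$ divides $f(G,x)$ for disconnected $G$ by multiplicativity. That is,
$$b(\{v\})=1,\qquad b(S)=0\ \text{ if $G[S]$ is disconnected.}\tag{4}$$

For $X\subseteq V$, define numbers $c_j(G,X)$ by the Laurent expansion at infinity
$$\frac{f(G-X,x)}{f(G,x)}=\sum_{j\ge0}c_j(G,X)\,x^{-|X|-j},$$
and put $c_j(G,X)=0$ for $j<0$.

**Lemma 4.** *If $j\ge 0$ and $B_j(X)\subseteq W\subseteq V$, then $c_j(G,X)=c_j(G[W],X)$.*

*Proof.* We use induction on $j$ and, for fixed $j$, on $|X|$. If $X=\emptyset$, both ratios equal $1$. Otherwise pick $v\in X$. Identity (3) for the graph $G-(X\setminus\{v\})$ reads
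$$f\bigl(G-(X\setminus\{v\}),x\bigr)=x\sum_{T\subseteq V\setminus X}b(T\cup\{v\})\,f\bigl(G-(X\cup T),x\bigr).$$
Divide by $f(G,x)$, compare coefficients of $x^{1-|X|-j}$, and isolate the term $T=\emptyset$:
$$c_j(G,X)=c_j(G,X\setminus\{v\})-\sum_{\emptyset\ne T\subseteq V\setminus X}b(T\cup\{v\})\;c_{j-|T|}(G,X\cup T).\tag{5}$$
The same recurrence holds for $G[W]$.

By (4), in both recurrences we may restrict the sum to those $T$ for which $|T|\le j$ and $G[T\cup\{v\}]$ is connected. Every vertex of such a $T$ is within distance $|T|$ of $v$, so
$$B_{j-|T|}(X\cup T)\subseteq B_j(X)\subseteq W.$$
In particular $T\subseteq W$, so the two sums run over the same sets. By the induction hypothesis, the two right sides agree term by term. ∎

*Proof of Proposition 2.* Summing over the roots $\lambda$, we have for large $|x|$
$$\frac{f'(G,x)}{f(G,x)}=\sum_\lambda\frac1{x-\lambda}=\sum_{k\ge0}p_k(G)\,x^{-k-1}.$$
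So (2) gives $p_k(G)=\sum_{S\neq\emptyset} b(S)\,c_{k+1-|S|}(G,S)$. Share each term equally among the vertices of $S$. Then $p_k(G)=\sum_v\varphi_k(G,v)$, where
$$\varphi_k(G,v)=\sum_{S\ni v}\frac{b(S)}{|S|}\,c_{k+1-|S|}(G,S).$$
Only connected sets $S$ with $|S|\le k+1$ contribute, and for these $B_{k+1-|S|}(S)\subseteq B_k(v)$. By Lemma 4, $\varphi_k(G,v)=\varphi_k(G[B_k(v)],v)$. Since $f$ is isomorphism-invariant, this depends only on the isomorphism type of the $k$-ball. ∎

*Proof of Theorem 1.* By Proposition 2, $\int z^k\,d\mu_{G_n}$ is the expectation of a fixed function of the $k$-ball of a random vertex of $G_n$. The degrees are bounded, so only finitely many types of $k$-ball occur, and the expectation converges. Hence $\int \operatorname{Re}P\,d\mu_{G_n}$ converges for every polynomial $P$.

Let $g$ be as in the first part of (a), and let $\varepsilon>0$. Walsh's theorem gives a polynomial $P$ with $|g-\operatorname{Re}P|\le\varepsilon$ on $K$. So the upper and lower limits of $\int g\,d\mu_{G_n}$ differ by at most $2\varepsilon$. As $\varepsilon$ is arbitrary, the sequence converges.

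In the second part of (a), put $h_n(\xi)=\int g(z,\xi)\,d\mu_{G_n}(z)$. Each $h_n$ is a finite average of harmonic functions, and the $h_n$ converge pointwise by the first part. They are equicontinuous on compact subsets of $\Omega$, because
$$|h_n(\xi)-h_n(\xi')|\le\max_{z\in K}|g(z,\xi)-g(z,\xi')|.$$
So they converge locally uniformly, and the limit is harmonic.

Since $f$ is monic, (b) is the case $\Omega=\mathbb C\setminus K$, $g(z,\xi)=\log|\xi-z|$. ∎

**Example.** For the chromatic polynomial, $b(K_2)=-1$. Recurrence (5) shows that $c_0(G,X)=1$ and that $c_1(G,X)$ is the number of edges meeting $X$. Thus $\varphi_1(G,v)=\deg v-\tfrac12\deg v$, which recovers the familiar formula $p_1(G)=|E|$.

## 3. The root bound

A monic graph polynomial of exponential type is *of bounded exponential type*, with bounding function $R:\mathbb N\to(0,\infty)$, if
$$\sum_{S\ni v,\ |S|=j+1}|b(S)|\le R(\Delta)^{j}$$
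for every graph of maximum degree at most $\Delta$, every vertex $v$ and every $j\ge0$.

Csikvári and Frenkel [6, Theorem 1.6] showed that the roots then have modulus less than $7.04\,R(\Delta)$. This supplies a set $K$ for Theorem 1. Their proof applies Dobrushin's lemma to an auxiliary graph.

Identity (3) gives a better bound directly. The bound below is a case of the Gruber–Kunz criterion [9], and the induction follows Bissacot, Fernández and Procacci [3]. We add an example showing that the constant cannot be improved.

**Theorem 5.** *Let $f$ be of bounded exponential type with bounding function $R$, and let $G$ have maximum degree at most $\Delta$. Then every root of $f(G,x)$ has modulus less than $(3+2\sqrt2)R(\Delta)$. No smaller constant works for all such $f$, even among multiplicative, isomorphism-invariant ones.*

*Proof.* Write $R=R(\Delta)$ and $s=(2+\sqrt2)R$, and let $|x|\ge(3+2\sqrt2)R$. We show by induction on $|U|$ that
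$$|f(U,x)|\ge s\,|f(U\setminus\{v\},x)|\qquad\text{for } v\in U\subseteq V.$$
For $v\in S\subseteq U$, repeated use of the induction hypothesis gives $|f(U\setminus S,x)|\le s^{1-|S|}|f(U\setminus\{v\},x)|$. Since $b(\{v\})=1$, identity (3) yields
$$|f(U,x)|\ge|x|\Bigl(1-\sum_{j\ge1}(R/s)^j\Bigr)|f(U\setminus\{v\},x)|.$$
The bracket equals $2-\sqrt2$, and $(2-\sqrt2)|x|\ge s$. This completes the induction. Therefore $|f(G,x)|\ge s^{|V|}>0$.

*Optimality.* For $n\ge2$, put $b_n(K_1)=1$ and $b_n(K_{j+1})=-1/\binom{n-1}{j}$ for $1\le j<n$. Let $b_n$ vanish on all other graphs. Define
$$f_n(G,x)=\sum_{\pi}\prod_{S\in\pi}x\,b_n(G[S]),$$
summed over the partitions $\pi$ of $V$ into nonempty blocks.

This graph polynomial is monic, multiplicative and isomorphism-invariant, and its linear coefficient is $b_n$. Expanding the factor $x+y$ in each block gives (1). A vertex of degree at most $\Delta$ lies in at most $\binom{\Delta}{j}$ copies of $K_{j+1}$. So $f_n$ has the bounding function $R(\Delta)=1$ for $\Delta<n$ and $R(\Delta)=\Delta$ for $\Delta\ge n$.

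Suppose that the root bound holds with a constant $C>0$. For $m\le n$, the real monic polynomial $f_n(K_m,x)$ has no root in $[C,\infty)$, so $f_n(K_m,C)>0$. For $0\le i<n$ put
$$r_{n,i}=f_n(K_{n-i},C)\big/f_n(K_{n-i-1},C)>0.$$
Identity (3) for $K_{n-i}$ becomes
$$\frac{r_{n,i}}{C}+\sum_{j=1}^{n-i-1}\frac{\binom{n-i-1}{j}}{\binom{n-1}{j}}\cdot\frac1{r_{n,i+1}\cdots r_{n,i+j}}=1.$$
In particular $r:=\sup_i\limsup_{n\to\infty}r_{n,i}\le C$.

Fix $i$, $J$ and $r'>r$. Keep only the terms with $j\le J$ and let $n\to\infty$. The ratios of binomial coefficients tend to $1$, so
$$\frac1C\limsup_{n\to\infty} r_{n,i}+\sum_{j=1}^J(r')^{-j}\le1.$$
Now take the supremum over $i$, let $J\to\infty$, and let $r'\downarrow r$. We obtain $r>2$ and $r/C+1/(r-1)\le1$. Hence
$$C\ge\frac{r(r-1)}{r-2}=3+(r-2)+\frac2{r-2}\ge3+2\sqrt2.\qquad∎$$
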